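\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\erem}{\hfill$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Invariant lattices of finite groups of automorphisms]{Invariant lattices of finite groups of automorphisms on K3 and other complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

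\begin{abstract}
For a finite symplectic group $G$ on a K3 surface $X$, the work of Nikulin, Garbagnati and Whitcher compares $H^2(X,\Z)^G$ with the cohomology of the quotient and gives its discriminant. We extend the comparison and the discriminant formula to every finite group of automorphisms of every compact complex surface. On a K3 surface the formula contains a global factor $1$ or $2$ when the quotient is an Enriques surface. We determine this factor in all cases, and we show that the fixed points alone do not always determine it.
\end{abstract}

\maketitle

\section{Introduction}
A finite group $G$ of automorphisms of a K3 surface $X$ fixes a sublattice $H^2(X,\Z)^G$ of the second cohomology group. For abelian symplectic groups Nikulin \cite{N} studied this lattice through the quotient map $\theta:X'\ra Y'=X'/G$, where $X'$ is the complement of a suitable finite set. Garbagnati \cite{G} proved that the cokernel of $\theta^*:H^2(Y',\Z)\ra H^2(X,\Z)^G$ is embedded in $H^3(G,\Z)$ by a differential $d_3$ of a spectral sequence. She also showed, using Kummer surfaces and the lattices found in \cite{GS}, that the cokernel is not zero for non cyclic abelian groups. Whitcher \cite{W} then proved that the cokernel is all of $H^3(G,\Z)$ for every finite symplectic group. Together with Xiao's list of the singularities of $X/G$ \cite{X}, this gives the discriminant of the invariant lattice.

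Other results are obtained by classification or concern special groups. Hashimoto \cite{H} listed the invariant lattices of the symplectic groups, and Brandhorst and Hofmann \cite{BH} classified finite groups of automorphisms of K3 surfaces by computer. For groups of prime order there are formulas in terms of the fixed locus, see for instance \cite{N2}, \cite{She}, \cite{M}.

Here we remove both the hypothesis on $G$ and the hypothesis on $X$. Two things change. A curve which is fixed pointwise by $g$ and preserved by $h$ imposes the condition $\alpha(g,h)=\alpha(h,g)$ on the classes $\alpha\in H^3(G,\Z)=H^2(G,\C^*)$ in the image of $d_3$. We call $V_G$ the subgroup defined by these conditions. Moreover the resolution $Y$ of $X/G$ can have torsion in its homology, and this gives one more obstruction. We prove that there are no others. For a simply connected surface the absolute value of the discriminant is then
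\begin{equation}\label{intro}
d\big(H^2(X,\Z)^G\big)=\frac{|G|^r}{\delta}\left(\frac{|G^{ab}|}{c\,|V_G|\,e_1\cdots e_s}\right)^2 .
\end{equation}
In this formula $r$ is the rank of the lattice, $\delta$ is the discriminant of the exceptional curves on $Y$, the $e_j$ are the ramification indices over the branch curves, and $c$ is the number of torsion classes of $H_2(Y,\Z)$ which come from $X$. The notation is fixed in \textit{Section \ref{s2}}. The result for an arbitrary compact complex surface is Theorem \ref{main}, in \textit{Section \ref{s3}}.

In \textit{Section \ref{s4}} we return to K3 surfaces. The natural extension of Whitcher's theorem would be that $d_3$ is always onto $V_G$. This is false, and Theorem \ref{K3} gives all the exceptions. They occur only when $Y$ is an Enriques surface. They are recognized by a group theoretical condition on a Sylow $2$-subgroup of $G$ and its symplectic part, unless the Sylow subgroup is $(\Z/4\Z)^2$. For this group the criterion is the existence of an invariant class of square $4$. We give two actions of $(\Z/4\Z)^2$ with the same fixed point data and with discriminants $16$ and $64$.

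Some of the ideas come from the study of Brauer groups. Conditions on commuting pairs go back to Bogomolov \cite{Bo}, and equivariant cohomology was applied to cyclic actions on surfaces by Shinder \cite{Shi}. Kresch and Tschinkel \cite[Section 4]{KT} computed the residues of a class of $H^2(G,\C^*)$ along the branch curves, and when $X$ is rational their results already determine the image of $d_3$. For a group generated by an Enriques involution, the pull-back of the Brauer class of $Y$ was studied by Beauville \cite{Be}.

\section{Nikulin's construction for an arbitrary finite group}\label{s2}
Let $X$ be a smooth compact connected complex surface and let $G$ be a finite group of automorphisms of $X$. Homology and cohomology have integer coefficients if no others are written. We denote by $\Lambda$ the unimodular lattice $H^2(X)/\tors\simeq H_2(X)/\tors$, and we put $r=\rk\Lambda^G$. If $L$ is a non degenerate lattice, $L^\vee\subset L\otimes\Q$ is its dual and $d(L)$ is the absolute value of its discriminant. If $A$ is a finite abelian group, $\widehat A=\Hom(A,\C^*)$.

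An irreducible curve $C\subset X$ is a \textbf{ramification curve} if the group $I_C\subset G$ fixing it pointwise is not trivial. Such a curve is smooth. The group $I_C$ acts on its normal bundle by a faithful character, so it is cyclic and it is central in the stabilizer $D_C$ of $C$. Let $C_1,\ldots,C_s$ represent the orbits of ramification curves. We write $I_j$, $D_j$ for their groups, we put $e_j=|I_j|$, and we denote by $R_j\in\Lambda^G$ the class of the sum of the curves in the orbit of $C_j$.

\begin{defi}
Let $S\subset X$ be a finite $G$-stable set which meets every $C_j$, and such that the stabilizer of a point $x\notin S$ is either trivial or the group $I_C$ of a ramification curve through $x$. We put $X'=X\setminus S$ and we call $\theta:X'\ra Y'=X'/G$ the projection.
\end{defi}

Removing $S$ changes neither $\pi_1$, nor $H_2$, nor $H^2$. The surface $Y'$ is smooth, and $\theta$ is branched along the disjoint smooth non compact curves $B_j=\theta(C_j\setminus S)$. Let $Y$ be the minimal resolution of $X/G$. Then $Y\setminus Y'$ is a finite disjoint union of points and of trees of smooth rational curves.

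\begin{defi}
Let $M$ be the lattice spanned by the exceptional curves of $Y\ra X/G$, and let $\delta=d(M)$. Let $T=\tors H_2(Y)$, and let $P$ be the orthogonal complement of $M$ in $H_2(Y)/T$.
\end{defi}

\begin{lemma}\label{lemP}
The map $H_2(Y')\ra H_2(Y)$ is injective, its image contains $T$, and $H_2(Y')/T=P$. Moreover
$$d(P)=\delta\,|T|^2/|\tors H_1(Y')|^2.$$
\end{lemma}
\begin{proof}
By duality $H_k(Y,Y')\simeq H^{4-k}(Y\setminus Y')$. This group is zero for $k=1,3$ and is $M^\vee$ for $k=2$. So we have an exact sequence
$$0\ra H_2(Y')\ra H_2(Y)\ra M^\vee\ra H_1(Y')\ra H_1(Y)\ra0,$$
where the map to $M^\vee$ is given by intersection numbers. This proves the first assertion. Let $\overline M$ be the primitive closure of $M$ in the unimodular lattice $H_2(Y)/T$, and let $m=[\overline M:M]$. Then $d(P)=d(\overline M)=\delta/m^2$. The image of $H_2(Y)$ in $M^\vee$ is $\overline M^\vee$, which has index $m$. Hence $|\tors H_1(Y')|=m|\tors H_1(Y)|=m|T|$, the last equality by Poincar\'e duality.
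\end{proof}

The push-forward induces a map $\theta_*:\Lambda\ra P$. Its transpose is the pull-back $\theta^*:P^\vee=H^2(Y')/\tors\ra\Lambda^G$.

\begin{lemma}\label{lemL}
The lattice $L=\theta_*\Lambda$ has finite index in $P$, and $\Lambda^G=\theta^*(L^\vee)$. In particular $d(\Lambda^G)=|G|^r/d(L)$.
\end{lemma}
\begin{proof}
Over $\Q$ the map $\theta^*$ is an isomorphism from $P\otimes\Q$ onto $\Lambda^G\otimes\Q$, so $L$ has finite index. This isomorphism multiplies the form by $|G|$, because $\theta$ is proper of degree $|G|$ and $P\otimes\Q=H^2_c(Y',\Q)$. For $v\in P\otimes\Q$ and $u\in\Lambda$ we have $\theta^*v\cdot u=v\cdot\theta_*u$. As $\Lambda$ is unimodular, $\theta^*v$ lies in $\Lambda$ exactly when $v\in L^\vee$.
\end{proof}

\section{Equivariant homology and the map $\theta^*:H^2(Y',\Z)\ra\Lambda^G$}\label{s3}
By Lemma \ref{lemL} we need to know the cokernel of $\theta_*$. It is described by the sequence \eqref{SEQ} below.

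Let $\Pi$ be the group of all the lifts of elements of $G$ to the universal cover $\widetilde X$ of $X$. It is an extension of $G$ by $\pi_1(X)$. Let $\widetilde C\subset\widetilde X$ be a connected component of the inverse image of a ramification curve $C$. The subgroup $I_{\widetilde C}\subset\Pi$ fixing it pointwise is isomorphic to $I_C$ and is central in its stabilizer $D_{\widetilde C}$. In particular we have maps $I_j\ra\Pi^{ab}$. Two commuting elements $g,h\in\Pi$ define a homomorphism $\Z^2\ra\Pi$, and we write $g\wedge h\in H_2(\Pi)$ for the image of the generator of $H_2(\Z^2)$.

\begin{defi}
Let $W$ be the quotient of $H_2(\Pi)$ by the image of $H_2(\pi_1(X))$ and by the classes $g\wedge h$ with $g\in I_{\widetilde C}$, $h\in D_{\widetilde C}$, for all the curves $\widetilde C$ as above.
\end{defi}

\begin{prop}\label{propseq}
There is an exact sequence
\begin{equation}\label{SEQ}
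0\ra W\ra H_2(Y')/\theta_*H_2(X')\stackrel{\beta}{\ra}\bigoplus_j I_j\ra\Pi^{ab}\ra H_1(Y')\ra0 .
\end{equation}
For suitable isomorphisms $I_j\simeq\Z/e_j\Z$ one has $\beta(y)=(y\cdot B_j\bmod e_j)_j$.
\end{prop}
\begin{proof}
For a $G$-space $Z$ we write $H^G_*(Z)=H_*(Z\times_GEG)$. Let $B=\bigcup B_j$ and $R=\theta^{-1}(B)$. Then $R$ is a closed submanifold of $X'$, and $G$ acts freely outside $R$. By excision in an invariant tubular neighbourhood of $R$, the natural map $H_*^G(X',R)\ra H_*(Y',B)$ is an isomorphism. So the long exact sequences of the two pairs give a Mayer--Vietoris sequence
\begin{equation}\label{MV}
\cdots\ra H_k^G(R)\ra H_k^G(X')\oplus H_k(B)\ra H_k(Y')\ra H_{k-1}^G(R)\ra\cdots
\end{equation}

\noindent\textbf{Computation of $H_*^G(R)$.} The group $F_j=\pi_1(B_j)$ is free, and $H_2(B_j)=0$. The map $C_j\setminus S\ra B_j$ is an unramified cover with group $D_j/I_j$. Therefore the component of $R\times_GEG$ over $B_j$ is aspherical, with fundamental group $\Delta_j=D_j\times_{D_j/I_j}F_j$. This is a central extension of a free group by $I_j$, so $\Delta_j\simeq I_j\times F_j$. We obtain
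$$H_1(\Delta_j)\simeq I_j\oplus H_1(B_j),\qquad H_2(\Delta_j)\simeq I_j\otimes H_1(B_j).$$
The second group is finite and is generated by the classes $g\wedge h$ with $g\in I_j$, $h\in\Delta_j$. After cancelling $H_0(B)$ and $H_1(B)$, the sequence \eqref{MV} becomes
\begin{equation}\label{MV2}
\bigoplus_jH_2(\Delta_j)\ra H_2^G(X')\ra H_2(Y')\stackrel{\beta}{\ra}\bigoplus_jI_j\ra H_1^G(X')\ra H_1(Y')\ra0.
\end{equation}

\noindent\textbf{Computation of $H_2^G(X')/H_2(X')$.} The space $X'\times_GEG$ has fundamental group $\Pi$ and second homotopy group $\pi_2(X')$. So $H_1^G(X')=\Pi^{ab}$. By Hopf's theorem the quotients of $H_2^G(X')$ and of $H_2(X')$ by the images of $\pi_2(X')$ are $H_2(\Pi)$ and $H_2(\pi_1(X))$. Hence the maps $H_2(X')\ra H_2^G(X')$ and $H_2(\pi_1(X))\ra H_2(\Pi)$ have the same cokernel.

A curve $\widetilde C$ over $C_j$ stays connected when the points over $S$ are removed. By covering theory the image of $\Delta_j\ra\Pi$ is therefore $D_{\widetilde C}$ for one such curve, and $I_j$ is sent onto $I_{\widetilde C}$. Every component of the inverse image of a ramification curve is a $\Pi$-translate of one of these $s$ curves, and conjugation acts trivially on $H_2(\Pi)$. So the quotient of $H_2^G(X')$ by the images of $H_2(X')$ and of the $H_2(\Delta_j)$ is $W$. Now \eqref{SEQ} follows from \eqref{MV2}.

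\noindent\textbf{Computation of $\beta$.} Represent $y\in H_2(Y')$ by a closed oriented surface transverse to $B$, and remove from it small normal discs around the intersection points. The remaining chain lies in the quotient of the free locus, and $\beta(y)$ is the class of its boundary in $H_1^G(R)$. A meridian of $B_j$ lifts to an arc in a normal disc of $C_j$, going from a point $p$ to $g_jp$, where $g_j\in I_j$ is the rotation by $2\pi/e_j$. So its class is the generator $g_j$, and the $j$-th component of $\beta(y)$ is $g_j^{-y\cdot B_j}$.
\end{proof}

By Lemma \ref{lemL} the group $W$ is finite. Torsion classes have zero intersection numbers, so $\beta(T)=0$ and \eqref{SEQ} defines a homomorphism $\kappa:T\ra W$.

\begin{defi}
We put $V_G=\widehat W$ and $c=|\ker\kappa|=|T\cap\theta_*H_2(X')|$. We call $\Theta$ the sublattice of $\Lambda^G$ generated by $\theta^*H^2(Y')$ and by $R_1,\ldots,R_s$.
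\end{defi}

\begin{theorem}\label{main}
Let $G$ be a finite group of automorphisms of a compact complex surface $X$.
\begin{itemize}
\item[a)] The group $\Theta/\theta^*H^2(Y')$ is dual to $\ker(\bigoplus_jI_j\ra\Pi^{ab})$.
\item[b)] There is an exact sequence
$0\ra\Theta\ra\Lambda^G\ra V_G\stackrel{\widehat\kappa}{\ra}\widehat T$.
\item[c)] The discriminant of the invariant lattice is given by
$$d(\Lambda^G)=\frac{|G|^r}{\delta}\left(\frac{|\tors\Pi^{ab}|}{c\,|V_G|\,e_1\cdots e_s}\right)^2 .$$
\end{itemize}
\end{theorem}
\begin{proof}
Let $K$ be the kernel of the map induced by $\beta$ on $P$. Then $L\subset K\subset P$, and \eqref{SEQ} gives
$$P/K\simeq\ker\Big(\bigoplus_jI_j\ra\Pi^{ab}\Big),\qquad K/L\simeq W/\kappa(T).$$
Let $b_j\in P^\vee$ be the class of $B_j$. The description of $\beta$ shows that $K^\vee=P^\vee+\sum_j\Z\,b_j/e_j$. Since $\theta^*b_j=e_jR_j$, the map $\theta^*$ sends the chain $P^\vee\subset K^\vee\subset L^\vee$ isomorphically onto the chain $\theta^*H^2(Y')\subset\Theta\subset\Lambda^G$. The groups $K^\vee/P^\vee$ and $L^\vee/K^\vee$ are dual to $P/K$ and $K/L$. This proves a) and b).

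The kernel of the surjection $\Pi^{ab}\ra H_1(Y')$ is finite, so its order is the ratio of the orders of the two torsion subgroups. Hence
$$[P:K]=e_1\cdots e_s\,\frac{|\tors H_1(Y')|}{|\tors\Pi^{ab}|},\qquad[K:L]=\frac{c\,|W|}{|T|}.$$
We substitute these indices in $d(L)=d(P)[P:L]^2$, and c) follows from Lemmas \ref{lemP} and \ref{lemL}.
\end{proof}

Assume now that $X$ is simply connected. Then $\Pi=G$ and c) is the formula \eqref{intro}. We identify $\widehat{H_2(G)}=H^2(G,\C^*)=H^3(G,\Z)$. A cocycle $\alpha$ takes the value $\alpha(g,h)/\alpha(h,g)$ on $g\wedge h$, so
$$V_G=\{\alpha\in H^2(G,\C^*)\ :\ \alpha(g,h)=\alpha(h,g)\mbox{ for all }j,\ g\in I_j,\ h\in D_j\}.$$
The spectral sequence $H^p(G,H^q(X'))\Rightarrow H^{p+q}_G(X')$ has a differential $d_3:\Lambda^G\ra H^3(G,\Z)$. When $G$ acts freely on $X'$, this is the map considered in \cite{G} and \cite{W}.

\begin{prop}\label{d3}
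If $X$ is simply connected, the kernel of $d_3$ is $\Theta$ and its image is $\ker(\widehat\kappa:V_G\ra\widehat T)$.
\end{prop}
\begin{proof}
By \eqref{MV2} the map $H_2^G(X')\ra K$ is surjective with finite kernel. So this kernel is $T'=\tors H_2^G(X')$, and $H^2_G(X')/\tors=K^\vee$. The kernel of $d_3$ is the image of $H^2_G(X')$, which is $\theta^*K^\vee=\Theta$.

As $H^1(X')=0$, the image of $d_3$ is the kernel of $H^3(G,\Z)\ra H^3_G(X')$. By universal coefficients it consists of the characters of $H_2(G)$ which vanish on the image of $T'$. By \eqref{MV2} the group $T'$ is an extension of $T$ by the image of $\bigoplus H_2(\Delta_j)$. So these are the characters of $W/\kappa(T)$.
\end{proof}

\section{Automorphisms on K3 surfaces}\label{s4}
From now on $X$ is a K3 surface. For a subgroup $H\subset G$ we denote by $H_0$ its symplectic part, and by $H_0^2$ the subgroup generated by the squares of the elements of $H_0$. We will determine $c$ and the image of $d_3$ for every $G$.

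\begin{theorem}\label{K3}
Let $G$ be a finite group of automorphisms of a K3 surface.
\begin{itemize}
\item[a)] If $Y$ is not an Enriques surface, then $d_3$ is onto $V_G$ and $c=1$.
\item[b)] If $Y$ is an Enriques surface, then $V_G=H^3(G,\Z)$. Either $d_3$ is surjective and $c=2$, or its image has index two and $c=1$.
\end{itemize}
In the situation of b), let $Q$ be a Sylow $2$-subgroup of $G$.
\begin{itemize}
\item[c)] If $Q\not\simeq(\Z/4\Z)^2$, then $d_3$ is surjective if and only if $Q/Q_0^2$ is abelian and can be generated by two elements.
\item[d)] If $Q\simeq(\Z/4\Z)^2$, then $d_3$ is surjective if and only if $\Lambda^Q$ contains a vector of square $4$. Both possibilities occur.
\end{itemize}
\end{theorem}

\subsection{Preliminaries on the quotients of K3 surfaces}
We will use the following facts from \cite[Section 5]{N}. A non trivial symplectic automorphism of finite order has order at most $8$, and its fixed locus is finite and not empty. It has $8$, $4$, $2$ fixed points if its order is $2$, $4$, $8$ respectively. The stabilizer of a point in $G_0$ embeds in $SL_2(\C)$, so if it is a $2$-group it is cyclic or generalized quaternion. We also need the Lefschetz formula
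\begin{equation}\label{Lef}
2+\rk\Lambda^H=\frac1{|H|}\sum_{h\in H}\chi_{top}(X^h).
\end{equation}
Here $\rk\Lambda^H\geq1$, as one sees by averaging a K\"ahler class.

\begin{defi}
The group $G$ is \textbf{of Enriques type} if $[G:G_0]=2$ and the elements of $G\setminus G_0$ have no fixed points.
\end{defi}

\begin{lemma}\label{dich}
If $G$ is of Enriques type, then $Y$ is an Enriques surface. Otherwise $Y$ is simply connected.
\end{lemma}
\begin{proof}
Let $F\supset G_0$ be the subgroup generated by the elements with a fixed point. By \cite{A} we have $\pi_1(X/G)=G/F$. The exceptional fibres are simply connected, so $\pi_1(Y)=G/F$ too, and the universal cover of $Y$ is the minimal resolution $Y_F$ of $X/F$. Quotient singularities are rational, so $\chi(\cO_{Y_F})$ is $2$ if $F=G_0$ and is $1$ otherwise. This number is divisible by $|G/F|$. Hence $F\neq G$ exactly when $F=G_0$ and $[G:G_0]=2$. In this case $Y$ is the quotient of the K3 surface $Y_F$ by a free involution.
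\end{proof}

If $G$ is not of Enriques type, then $T=0$. If it is of Enriques type, there are no ramification curves, so $W=H_2(G)$, and $T\simeq\Z/2\Z$ is generated by the canonical class $K_Y$. With Proposition \ref{d3} this proves parts a) and b) of Theorem \ref{K3}.

\begin{rem}
For symplectic groups $s=0$, and we find Whitcher's theorem again. For a cyclic group of any order $n$, not of Enriques type, we get $d(\Lambda^G)=n^{r+2}/(\delta\,e_1^2\cdots e_s^2)$. For an involution with $s$ fixed curves and $s>0$ this is the value $2^{r+2-2s}$ of \cite{N2}.\erem
\end{rem}

\begin{rem}
Let $X\subset\PP^5$ be a smooth intersection of three diagonal quadrics, for instance the Kummer surface of a Jacobian, and let $G=(\Z/2\Z)^5$ act by changes of signs. The quotient is a plane, with six branch lines. We have $D_j=G$ and the $I_j$ generate $G$. So $V_G=0$, although $H^3(G,\Z)=(\Z/2\Z)^{10}$, and \eqref{intro} gives $32\,(32/64)^2=8$, the degree of $X$.

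Let instead $X$ be the double plane $w^2=x^6+y^6+z^6$. Let $G=\Z/2\Z\times(\Z/3\Z)^2$ be generated by the covering involution, the cyclic permutation of $x,y,z$ and $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$. The quotient has one branch curve and four points of type $A_2$. Here $V_G=\Z/3\Z$, and \eqref{intro} gives $\frac{18}{81}(18/6)^2=2$.\erem
\end{rem}

\subsection{The class $k_G$}
In the rest of the paper $G$ is of Enriques type, and $\varepsilon:G\ra\{\pm1\}$ is the character with kernel $G_0$. We regard $K_Y$ as the unique non zero torsion element of $H_2(Y')$, and we put
$$k_G=\kappa(K_Y)\in H_2(G).$$
This is the image of $K_Y$ under the map $Y'\ra BG$ which classifies the unramified cover $\theta$. The map $d_3$ is surjective if and only if $k_G=0$, that is, if and only if $K_Y\in\theta_*H_2(X')$. A subgroup which is not contained in $G_0$ is again of Enriques type.

\begin{lemma}\label{sylow}
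If $Q$ is a Sylow $2$-subgroup of $G$, then $k_G=0$ if and only if $k_Q=0$.
\end{lemma}
\begin{proof}
Write $\theta=q\circ\theta_Q$, where $q:X'/Q\ra Y'$ is an unramified cover of odd degree. Let $K'\in H_2(X'/Q)$ be the transfer of $K_Y$. Then $q_*K'=K_Y$, so $K'$ is the non zero torsion class of $H_2(X'/Q)$. If $K'=\theta_{Q*}u$, then $K_Y=\theta_*u$. If $K_Y=\theta_*u$, then $K'=\theta_{Q*}(\sum gu)$, where $g$ runs over representatives of $Q\backslash G$.
\end{proof}

The next result evaluates $k_G$ on the projective representations of dimension two.

\begin{prop}\label{key}
Let $\rho:G\ra PGL_2(\C)$ be a homomorphism, and let $\alpha\in H^2(G,\C^*)$ be its class. Then $\alpha(k_G)=1$ if $\rho(G_0)$ is cyclic, and $\alpha(k_G)=-1$ otherwise.
\end{prop}
\begin{proof}
Let $G$ act through $\rho$ on the algebra $A$ of $2\times2$ matrices. Let $\pi:X\ra X/G$ be the projection and $f:Y\ra X/G$ the resolution. The restriction of the sheaf $\mathcal B=(\pi_*\cO_X\otimes A)^G$ to $Y'$ is the flat bundle of algebras defined by $\rho$. We extend it to $Y$.

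Near a singular point $X/G$ is isomorphic to $\C^2/\Gamma$ with $\Gamma\subset SL_2(\C)$. Since $H^2(\Gamma,\C^*)=0$, we can write $A=\End(V)$ for a linear representation $V$ of $\Gamma$. The flat bundle defined by $V$ extends to the tautological vector bundle $\mathcal E_V$ on the minimal resolution. By \cite[Theorem 1.4 and Section 1.5]{KV}, the sheaf $\mathcal E_V^\vee\otimes\mathcal E_V$ has no higher direct images, and its direct image is $(\cO_{\C^2}\otimes\End V)^\Gamma$. By gluing we obtain a bundle $\cA$ of matrix algebras on $Y$ with $Rf_*\cA=\mathcal B$. The group $G$ acts on $H^2(X,\cO_X)$ by $\varepsilon$, so
$$\chi(Y,\cA)=\dim A^G+\dim(A\otimes\varepsilon)^G=\dim A^{G_0}.$$
This number is $4$ if $\rho(G_0)$ is trivial, and $2$ if it is cyclic and not trivial. It is $1$ otherwise, because a non cyclic finite subgroup of $PGL_2(\C)$ is irreducible.

Topologically the structure group of $\cA$ reduces to $SO(3)$. So $\cA\simeq\C\oplus(E\otimes\C)$ for an oriented real bundle $E$ of rank three, and Riemann--Roch gives $\chi(Y,\cA)=4+p_1(E)$. We use the congruence $p_1\equiv w_2^2$ and Wu's formula \cite{MS}, and we find
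$$\chi(Y,\cA)\equiv w_2(E)^2\equiv w_2(E)\,w_2(Y)\equiv\langle w_2(E),K_Y\rangle\pmod 2 .$$
On $Y'$ the class $w_2(E)$ is the pull-back of the obstruction in $H^2(G,\{\pm1\})$ to lifting $\rho$ to $SL_2(\C)$. The image of this obstruction in $H^2(G,\C^*)$ is $\alpha$. Hence $\alpha(k_G)=(-1)^{\chi(Y,\cA)}$.
\end{proof}

\subsection{The $2$-groups $G\not\simeq(\Z/4\Z)^2$}
We prove Theorem \ref{K3} c). By Lemma \ref{sylow} we can assume that $G$ is a $2$-group. Consider the condition
\begin{equation}\tag{$*$}
G/G_0^2\mbox{ is abelian and can be generated by two elements.}
\end{equation}
Recall that $G_0^2$ is the Frattini subgroup $\Phi(G_0)$, and write $G_0/G_0^2=(\Z/2\Z)^n$. Then $(*)$ holds exactly in two cases: if $n\leq1$, which means that $G_0$ is cyclic, or if $n=2$ and $G/G_0^2\simeq\Z/4\Z\times\Z/2\Z$. In the second case
\begin{equation}\label{sq}
g^2\notin G_0^2\quad\mbox{for all }g\in G\setminus G_0.
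\end{equation}

\begin{prop}
If $(*)$ does not hold, then $k_G\neq0$.
\end{prop}
\begin{proof}
We claim that there is a normal subgroup $N\subset G_0$ of $G$ such that $G_0/N\simeq(\Z/2\Z)^2$ and $G/N$ is elementary abelian or dihedral. If $n=2$ we take $N=G_0^2$. If $n\geq3$ we first pass to a quotient of $G$ of order $16$ in which $G_0$ becomes $(\Z/2\Z)^3$. In this quotient the square of an element $g\notin G_0$ is central. We divide again by a central subgroup of order two of $(\Z/2\Z)^3$ which contains $g^2$. The result has order $8$ and has at least four involutions, and the claim follows.

In both cases $G/N$ has a homomorphism to $PGL_2(\C)$ which is injective on $G_0/N$. So $k_G\neq0$ by Proposition \ref{key}.
\end{proof}

For the converse we first bound the order of $G$. A group is metacyclic if it has a cyclic normal subgroup with cyclic quotient. This property passes to subgroups.

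\begin{lemma}\label{meta}
If $(*)$ holds, then $G$ is metacyclic and $|G|\leq16$.
\end{lemma}
\begin{proof}
\textbf{The group is metacyclic.} This is clear if $G_0$ is cyclic. Otherwise we choose $g\notin G_0$, and by \eqref{sq} we have $G_0=\langle g^2,b\rangle$ for some $b$. Let $G'$ be the commutator subgroup. By a theorem of Blackburn (\cite{Bl}, \cite[III.11.3]{Hu}), a finite $p$-group $G$ is metacyclic if $\overline G=G/\Phi(G')[G',G]$ is metacyclic. So we compute in $\overline G$.

There $z=[g,b]$ is central, $z^2=1$, and all the squares are central. In particular the image of $G_0$ is abelian. By $(*)$ we have $z\in\langle g^4,b^2\rangle$, so $z$ is a square and $\Phi(\overline G)=\langle g^2,b^2\rangle$. If $z=1$, then $\overline G$ is abelian on two generators and we are done. If not, write $z=y^{2^m}$ with $m\geq1$ maximal. An equality $y=g^{2u}b^{2v}$ would give $y^2=(g^ub^v)^4$, against the choice of $m$. So $y\notin\Phi(\overline G)$. The subgroup $\langle y\rangle$ contains $z$, hence it is normal, and the quotient is cyclic.

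\noindent\textbf{The order of the group.} Let $H\subset G$ be a subgroup not contained in $G_0$. We observe that
\begin{equation}\label{no8}
\mbox{no cyclic subgroup $\langle a\rangle\subset H_0$ of order $8$ is normal in $H$.}
\end{equation}
Indeed $H$ would act on the two points which are fixed by $a^2$ and not by $a$. The stabilizer of one of them would have index at most two and would be contained in $H_0$. So it would be $H_0$, and it would contain $a$.

By \eqref{no8}, applied to cyclic groups, the elements of $G\setminus G_0$ have order at most $8$. Suppose that $|G|\geq32$. Then one of these elements lies in a subgroup $H$ of order $32$. Let $n_i$ be the number of elements of order $i$ in $H_0$. We have $n_2+n_4+n_8=15$, and $24+8n_2+4n_4+2n_8\geq96$ by \eqref{Lef}. Hence $2n_2\geq6+n_8$. The number $n_8$ is a multiple of $4$, and it is not $4$ by \eqref{no8}. If $n_8\geq8$, then $n_2\geq7$ and $n_4=0$, which is absurd. So $n_8=0$.

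Let $N$ be a cyclic normal subgroup of $H$ with cyclic quotient. The groups $N_0$ and $H_0/N_0$ are cyclic of order at most $4$, so both have order $4$, and $H_0=\langle x\rangle\rtimes\langle y\rangle$ with $N_0=\langle x\rangle$. The subgroup $\Phi(H_0)=\langle x^2,y^2\rangle$ is central of index $4$ in $H_0$. So the proper subgroups of $H_0$ are abelian, and $H_0$ does not contain the quaternion group. It follows that the stabilizer in $H$ of any point has order at most $4$. But $H$ has order $32$ and permutes the four fixed points of $N_0$. This is a contradiction.
\end{proof}

\begin{prop}
If $(*)$ holds and $G\not\simeq(\Z/4\Z)^2$, then $k_G=0$.
\end{prop}
\begin{proof}
Let $\alpha\in H^2(G,\C^*)$. We claim that $\alpha$ is trivial on a subgroup of index two. This is clear if there is a cyclic subgroup of index two. If there is none, then by Lemma \ref{meta} the group $G$ has order $16$ and exponent $4$. So $G=\langle x\rangle\rtimes\langle y\rangle$ with $x,y$ of order $4$, and $yxy^{-1}=x^{-1}$ because $G\not\simeq(\Z/4\Z)^2$. Lifts of $x$ and $y$ to the central extension defined by $\alpha$ satisfy $\tilde y\tilde x\tilde y^{-1}=\lambda\tilde x^{-1}$ with $\lambda\in\C^*$. So $\tilde y^2$ commutes with $\tilde x$. Over $\langle x,y^2\rangle$ the extension is then abelian, and it splits since $\C^*$ is divisible. This proves the claim.

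By induction from this subgroup we get a homomorphism $\rho:G\ra PGL_2(\C)$ with class $\alpha$. Suppose that $\rho(G_0)$ is not cyclic. Then $\rho(G_0)$ and $\rho(G)$ are dihedral, possibly of order $4$, and $\rho$ induces an isomorphism $G_0/G_0^2\simeq\rho(G_0)/\rho(G_0)^2$. By \eqref{sq} we have $\rho(g)^2\neq1$ for all $g\notin G_0$. So these elements $\rho(g)$ are all rotations in the dihedral group $\rho(G)$. This is impossible, because they generate it.

Hence $\rho(G_0)$ is cyclic and $\alpha(k_G)=1$ by Proposition \ref{key}. As $\alpha$ is arbitrary, $k_G=0$.
\end{proof}

\subsection{The group $G=(\Z/4\Z)^2$}
It remains to prove Theorem \ref{K3} d), and by Lemma \ref{sylow} we can assume $G=(\Z/4\Z)^2$. We choose generators $\sigma,\tau\notin G_0$. Then $G_0=\langle\sigma\tau,\sigma^2\rangle$, and $r=2$ by \eqref{Lef}.

\medskip
\noindent\textbf{The lattice $\Theta$.} The stabilizers are abelian subgroups of $SL_2(\C)$, so they are cyclic. The groups $\langle\sigma\tau\rangle$ and $\langle\sigma\tau^{-1}\rangle$ therefore fix two disjoint sets of four points, whose union is the fixed locus of $\sigma^2\tau^2$. The involutions $\sigma^2$ and $\tau^2$ fix eight points each. So the points with non trivial stabilizer form the $G$-set
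\begin{equation}\label{orbits}
G/\langle\sigma\tau\rangle\ \sqcup\ G/\langle\sigma\tau^{-1}\rangle\ \sqcup\ G/\langle\sigma^2\rangle\ \sqcup\ G/\langle\tau^2\rangle .
\end{equation}
The singularities of $X/G$ are $2A_3+2A_1$. Hence $\delta=64$, and $d(P)=1$ by Lemma \ref{lemP}. As $P$ is even of rank two, it is the hyperbolic plane. So $\Theta=\theta^*P$ has a basis $f_1,f_2$ with $f_1^2=f_2^2=0$ and $f_1\cdot f_2=16$.

\medskip
\noindent\textbf{The lattice $\Lambda^G$.} Since $H_2(G)=\Z/4\Z$, Theorem \ref{main} gives
$$[\Lambda^G:\Theta]=2c,\qquad d(\Lambda^G)=64/c^2.$$
Invariant classes are orthogonal to $H^{2,0}(X)$, so $\Lambda^G\subset\Pic(X)$. For $v\in\Lambda^G$ let $o(v)\in H^2(G,\C^*)\simeq\Z/4\Z$ be the obstruction to linearizing the line bundle $v$. The kernel of the homomorphism $o$ is $\Theta$. Indeed a linearized bundle descends to $Y'$, and conversely every class of $P$ comes from a line bundle on the Enriques surface $Y$.

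If $c=1$, then $\Lambda^G\subset\frac12\Theta$, and all the squares are divisible by $8$.

If $c=2$, there is a class $v=(af_1+bf_2)/4$ such that $o(v)$ has order $4$. Lifts of $\sigma$ and $\tau$ act on each cohomology group of this line bundle with commutator $\pm i$. Taking determinants we see that the dimension of each group is divisible by $4$. So $\chi(v)=2+ab$ is divisible by $4$. After exchanging $f_1$ and $f_2$, changing the sign of $v$ and adding an element of $\Theta$, we can assume that $v=(f_1+2f_2)/4$. Then $v^2=4$, and this proves the criterion in d). The classes $u$ with $2o(u)=0$ are the integral combinations of $f_1/2$ and $f_2$, so we also obtain:
\begin{equation}\label{16}
\mbox{if $c=2$ and $2o(u)=0$, then $u^2$ is divisible by $16$.}
\end{equation}

\medskip
\noindent\textbf{An action with $d(\Lambda^G)=16$.} Let $X$ be the quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$. Let $\sigma$ be the cyclic permutation of the coordinates and let $\tau=\mathrm{diag}(1,i,-1,-i)$. They generate a group $(\Z/4\Z)^2\subset PGL_4(\C)$. Both matrices preserve the equation and have determinant $-1$, so they change the sign of the holomorphic $2$-form. The elements of $G\setminus G_0$ are $\sigma$, $\tau$, $\sigma\tau^2$, $\sigma^2\tau$ and their inverses. Each of these four matrices has the eigenvalues $\pm1,\pm i$, and its eigenvectors can be chosen with coordinates in $\{0,\pm1,\pm i\}$. No such point lies on $X$, so $G$ is of Enriques type. The hyperplane class is invariant and has square $4$. Hence $c=2$ and $d_3$ is surjective.

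\medskip
\noindent\textbf{An action with $d(\Lambda^G)=64$.} On $\C^2$ consider the forms $q_1=x^2+y^2$, $q_2=x^2-y^2$, $q_3=2xy$ and the maps $J_1(x,y)=(y,-x)$, $J_2(x,y)=(iy,ix)$. The map $J_m$ preserves $q_m$ and changes the sign of the two other forms. Write the points of $\PP^5$ as $(v_1:v_2:v_3)$ with $v_k\in\C^2$, and let $X$ be the zero locus of
$$\begin{array}{l}
Q_0=q_1(v_1)+q_2(v_2)+2q_3(v_3),\\
Q_1=q_3(v_2)+q_2(v_3),\\
Q_2=q_3(v_1)+q_1(v_3).
\end{array}$$

We check that $X$ is smooth. The quadric $\sum\lambda_mQ_m$ is a sum of three binary forms in $v_1,v_2,v_3$, with determinants
$$\lambda_0^2-\lambda_2^2,\qquad-\lambda_0^2-\lambda_1^2,\qquad\lambda_2^2-\lambda_1^2-4\lambda_0^2 .$$
These three conics have no common point. Any two of them meet in four distinct points, hence transversally. Suppose that a point $v\in X$ lies in the kernel of $\sum\lambda_mQ_m$, with $\lambda\neq0$. At least two of the $v_k$ are not zero, because two of the forms $q_m$ have no common zero on $\PP^1$. If $v_k\neq0$, then $\lambda$ lies on the $k$-th conic. So exactly two of the $v_k$ are not zero. The corresponding conics are smooth at $\lambda$, so the two binary forms have rank one, and the gradients of their determinants are non zero multiples of the vectors $(Q_0(v_k),Q_1(v_k),Q_2(v_k))$. The equations of $X$ say that the sum of these two vectors is zero, which contradicts transversality. So $X$ is a K3 surface.

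The matrices
$$\sigma=(J_1,iJ_1,iJ_1),\qquad\tau=(iJ_2,J_2,iJ_2)$$
anticommute, and $\sigma^2=(-1,1,1)$, $\tau^2=(1,-1,1)$. So they generate a group $(\Z/4\Z)^2\subset PGL_6(\C)$. They have determinant $1$, and they act on $(Q_0,Q_1,Q_2)$ with the signs $(+,+,-)$ and $(+,-,+)$. So both preserve $X$ and change the sign of the holomorphic $2$-form.

An element of $G\setminus G_0$ has the form $(\pm J_1,\pm iJ_1,\pm iJ_1)$ or $(\pm iJ_2,\pm J_2,\pm iJ_2)$, with independent signs. Consider an eigenvector with at least two non zero components $v_k$. In the first case it is $(0,a(1,\pm i),b(1,\pm i))$, and the equations $Q_0=Q_1=0$ become $a^2\pm2ib^2=b^2\pm ia^2=0$. In the second case it is $(a(1,\pm1),0,b(1,\pm1))$, and the equations $Q_0=Q_2=0$ become $a^2\pm2b^2=b^2\pm a^2=0$. For every choice of the signs the only solution is $a=b=0$. So $G$ is of Enriques type.

The hyperplane class $u$ has $u^2=8$, and $2o(u)=0$ because $\sigma$ and $\tau$ anticommute. By \eqref{16} we have $c=1$, so $d_3$ is not surjective. The proof of Theorem \ref{K3} is complete.

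\begin{rem}
In both examples the points with non trivial stabilizer form the $G$-set \eqref{orbits}. The tangent representations are the same too, since a cyclic group of order $2$ or $4$ has only one faithful representation in $SL_2(\C)$ up to conjugation. So no formula involving only $G$, $G_0$ and the action near the fixed points can give the discriminant of $H^2(X,\Z)^G$ for all the finite groups of automorphisms of K3 surfaces. A global term such as $c$ is necessary in \eqref{intro}.\erem
\end{rem}

\end{document}
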